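\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=23.5mm, right=23.5mm]{geometry}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A New Upper Bound for Union-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is called weakly union-free if no four distinct members satisfy $A\cup B=C\cup D$, and union-free if, in addition, no three distinct members satisfy $A\cup B=A\cup C$. The best known upper bounds on the sizes of such families, proved by Coppersmith and Shearer in 1998, are $2^{(0.5+o(1))n}$ and $2^{(0.4998+o(1))n}$ respectively. We lower both to $2^{0.499n}$. In particular, weakly union-free families are exponentially smaller than $2^{n/2}$. We also improve F\"uredi's upper bound for $2$-cancellative families from $(5/4)^{n+o(n)}$ to $(3/2)^{n/2+o(n)}$.
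\end{abstract}

\section{Introduction}

The study of union-free families goes back to a problem of Erd\H{o}s and Moser \cite{em}. Following Frankl and F\"uredi \cite{ff}, we call a family $\F$ of subsets of $[n]=\{1,\dots,n\}$ \textit{weakly union-free} if
\begin{equation}\label{def}
A\cup B\neq C\cup D\qquad\textnormal{for any four distinct sets }A,B,C,D\in\F.
\end{equation}
It is \textit{union-free} if it is also cancellative, that is, if $A\cup B\neq A\cup C$ for any three distinct members. In a union-free family all $\binom{|\F|}{2}$ unions are different, so $|\F|=O(2^{n/2})$. This count is not available under (\ref{def}) alone, since many pairs with a common member may have the same union.\bigskip

Let $\alpha$ and $\beta$ be the upper limits of $\frac1n\log_2\max|\F|$ over union-free and weakly union-free families respectively, so that $\alpha\leq\beta$. Frankl and F\"uredi \cite{ff} proved that $1/4\leq\alpha\leq1/2$ and $1/3\leq\beta\leq3/4$. Coppersmith and Shearer \cite{cs} showed that
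$$0.31349\leq\alpha\leq0.4998\qquad\textnormal{and}\qquad\beta\leq1/2,$$
which left open whether $\beta=1/2$. We know of no later improvement of these upper bounds; the recent results of Liu, Shangguan and Zhang \cite{lsz1,lsz2} concern sets of a fixed size. We show that $\beta\leq0.499$. This answers the question in the negative, and it also improves the bound on $\alpha$. The exact values of $\alpha$ and $\beta$ remain unknown.\bigskip

The proof uses a deletion step from Janzer's upper bound for cancellative pairs \cite{janzer} (that problem has since been solved by Fang and Huang \cite{fh}). Janzer passes to $k$-uniform families, keeps $k$ fixed and lets $n$ grow. He combines an entropy inequality with the observation that deleting an element of the ground set limits the speed of this growth, and in this way carries a bound from one value of $n/k$ to the next. In our problem, the entropy of a random union gives no saving at $n/k=2+\sqrt2$, so we use it only for $n/k\leq3.2$. All larger ratios are reached by deletion, in two steps. The starting value for each step comes from counting pairs of sets that are close to each other.\bigskip

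A family is \textit{$2$-cancellative} if $A\cup B\cup C\neq A\cup B\cup D$ for any four distinct members. K\"orner and Sinaimeri \cite{ks} showed that the largest such families have size between $2^{0.11n}$ and $2^{0.42n}$, up to subexponential factors, and F\"uredi \cite{furedi} lowered the base in the upper bound to $1.25$. In Section \ref{remarks} we use another count of pairs to lower it to $\sqrt{3/2}=1.2247\ldots$

\section{Proof of the upper bound}

Logarithms are to base $2$, and $h(x)=-x\log x-(1-x)\log(1-x)$. We write $X\lesssim Y$ if $X\leq Cn^CY$ for a constant $C$, and we use the estimate $2^{h(k/n)n}/(n+1)\leq\binom nk\leq2^{h(k/n)n}$ freely. Let $c_k(n)$ be the largest size of a weakly union-free family of $k$-element subsets of $[n]$.

We begin with the deletion step, in the form used for symmetric cancellative pairs in \cite{janzer} (see also \cite{ff}).

\begin{lemma}\label{growth}
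For fixed $k$, the ratio $c_k(n)/\binom nk$ is non-increasing in $n\geq k$.
\end{lemma}
\begin{proof}
Let $n>k$. In a $k$-uniform family on $[n]$, some element is avoided by at least a proportion $(n-k)/n$ of the members. These members form a family on $n-1$ points, which inherits (\ref{def}). So $c_k(n)\leq\frac{n}{n-k}c_k(n-1)$, while $\binom nk=\frac n{n-k}\binom{n-1}k$.
\end{proof}

The next two lemmas rest on the following observation:
\begin{equation}\label{swap}
\textnormal{if }B=I\cup P,\quad C=I\cup Q,\quad B'=I'\cup P,\quad C'=I'\cup Q,\quad\textnormal{then }B\cup C'=B'\cup C.
\end{equation}
Comparing pairs through their differences is an old idea. For sums it was used by Lindstr\"om \cite{lindstrom} and by Cohen, Litsyn and Z\'emor \cite{clz}; for unions, compare \cite{ff,cs}.

Call a family on $[n]$ \textit{separated} if it is weakly union-free and $|B\sd C|>n/12$ for any two distinct members.

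\begin{lemma}\label{separate}
Every weakly union-free family on $[n]$ can be made separated by removing at most $2\cdot2^{0.4972n}$ members.
\end{lemma}
\begin{proof}
Take a maximal collection of ordered pairs $(B,C)$ of members with $0<|B\sd C|\leq n/12$, no two pairs having a member in common. Removing the sets in these pairs leaves a separated family. By (\ref{def}) and (\ref{swap}), the pairs have different values of $(B\setminus C,C\setminus B)$. So their number is at most
$$\sum_{d\leq n/12}\binom nd2^d\leq2^{(h(1/12)+1/12)n},$$
and $h(1/12)+1/12=0.49715\ldots$
\end{proof}

\begin{lemma}\label{packing}
Let $\F$ be a separated family on $[n]$, let $X\subseteq[n]$ and let $0<q<1/2$. Then
$$\sum_{(B,C)}q^{|B\sd C|}(1-2q)^{|X\setminus(B\cup C)|}\leq16n\left(1+2^{-n/6}(1+q)^{|X|}\right),$$
where the sum is over the ordered pairs of distinct members of $\F$ with $B\sd C\subseteq X$.
\end{lemma}
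\begin{proof}
Choose disjoint sets $P,Q\subseteq X$ at random: independently, each element of $X$ goes to $P$ with probability $q$, to $Q$ with probability $q$, and otherwise to neither. Say that a pair $(B,C)$ in the sum \textit{fits} if
$$B\setminus C\subseteq P\subseteq B\qquad\textnormal{and}\qquad C\setminus B\subseteq Q\subseteq C.$$
This places no condition on the elements of $B\cap C$, and the sum in the lemma is the expected number of pairs that fit.

If $(B,C)$ fits, then $B=(B\cap C)\cup P$ and $C=(B\cap C)\cup Q$. By (\ref{def}) and (\ref{swap}), any two fitting pairs have a common member. So if $(B_0,C_0)$ fits, every fitting pair has $B_0$ or $C_0$ as its first or second entry.

Consider the fitting pairs with a given first entry $B$. Their second entries satisfy $C\setminus P=(B\setminus P)\cup Q$, so they agree outside $P$. They therefore form a binary code of length $|P|$ with minimum distance at least $d=\lceil n/12\rceil$. The Plotkin bound \cite{plotkin} says that a binary code of length $z$ with minimum distance at least $d$ has at most $4d\max\{1,2^{z-2d}\}$ words. Hence there are at most $4n(1+2^{|P|-n/6})$ such pairs. The same holds for a given second entry, with $Q$ in place of $P$. So the number of fitting pairs is at most
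$$8n\left(1+2^{|P|-n/6}\right)+8n\left(1+2^{|Q|-n/6}\right).$$
Both $2^{|P|}$ and $2^{|Q|}$ have expectation $(1+q)^{|X|}$, and the lemma follows.
\end{proof}

We now treat small values of $n/k$. Put $\varphi(z)=h(z^2)$. In the Appendix we check that for all $z\in[0,1]$
\begin{equation}\label{lines}
\varphi(z)\leq0.99785+\kappa\left(z-\tfrac{11}{16}\right),\qquad\varphi(z)\leq0.156+\tfrac43z,\qquad\varphi(z)\leq1.66z,
\end{equation}
where $\kappa=\varphi'(11/16)>0$.

\begin{proposition}\label{entropy}
If $k\leq n\leq16k/5$, then $c_k(n)\lesssim2^{0.49893n}$.
\end{proposition}
\begin{proof}
By Lemma \ref{separate}, it is enough to bound the size $N$ of a non-empty separated $k$-uniform family $\F$.

For $A\in\F$, partition $\F$ into \textit{$A$-classes} according to the value of $B\setminus A$, or equivalently of $A\cup B$. Let $\K$ be an $A$-class with $|\K|>n$, and let $x_i$ be the proportion of its members that contain $i$. For $B,C\in\K$ put $e(B,C)=2|B\sd C|+|A\setminus(B\cup C)|$. The average of $e$ over $\K\times\K$ is
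$$\sum_{i\in A}\left(4x_i(1-x_i)+(1-x_i)^2\right)=\sum_{i\in A}(1-x_i)(1+3x_i)\leq\frac{4k}3.$$
Since $e\geq0$, its average over the pairs with $B\neq C$ is at most $\frac{4k}{3}\cdot\frac{|\K|}{|\K|-1}\leq\frac{4k}3+\frac43$. By convexity, the sum of $2^{-e(B,C)}$ over these pairs is at least $|\K|^22^{-4k/3}/6$. But $2^{-e(B,C)}$ is the summand in Lemma \ref{packing} for $X=A$ and $q=1/4$. Summing over the $A$-classes of size greater than $n$, we obtain
\begin{equation}\label{classes}
\sum_{|\K|>n}|\K|^2\leq W,\qquad\textnormal{where }W=96n\,2^{4k/3}\left(1+2^{-n/6}(5/4)^k\right).
\end{equation}

For a set $U$, let $r(U)$ be the number of pairs in $\F\times\F$ with union $U$. If $r(U)>1$, then $|U|>k$, so each of these pairs has distinct entries, and any two of the pairs have a common member. It follows that, for some $A\in\F$, the $A$-class $\{B\in\F\mid A\cup B=U\}$ has size at least $r(U)/4$. Put $L=n\max\{1,W/N\}$. By (\ref{classes}), for each $A$ the $A$-classes of size greater than $L$ have total size at most $W/L$. Hence
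\begin{equation}\label{fibres}
\sum_{U:\,r(U)>4L}r(U)\leq\frac{4NW}L\leq\frac{4N^2}n.
\end{equation}

Now choose $A,B\in\F$ uniformly and independently, and let $H$ be the entropy of $A\cup B$. By the chain rule, (\ref{fibres}) and the trivial bound $r(U)\leq4^n$,
$$2\log N=H+\mathbb E\log r(A\cup B)\leq H+\log(4L)+8.$$
By the choice of $L$, this means that
\begin{equation}\label{cases}
N^2\lesssim2^H\qquad\textnormal{or}\qquad N^3\lesssim2^HW.
\end{equation}
Let $z_i$ be the proportion of members of $\F$ that avoid $i$. Subadditivity gives $H\leq\sum_i\varphi(z_i)$, and we have $\sum_iz_i=n-k\geq11n/16$. The first inequality in (\ref{lines}) gives $H\leq0.99785n$, which settles the first case of (\ref{cases}). Since $\frac43+\log\frac54<1.66$, the other two inequalities give
$$H+\tfrac43k\leq\left(0.156+\tfrac43\right)n<1.494n,\qquad H+\left(\tfrac43+\log\tfrac54\right)k-\tfrac n6\leq\left(1.66-\tfrac16\right)n<1.494n.$$
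So $N\lesssim2^{0.498n}$ in the second case.
\end{proof}

It remains to find starting values for Lemma \ref{growth}. Repeated deletion restricts a family to the subsets of some set $V$. We now restrict it to the sets that are close to $V$ instead, as in the Elias--Bassalygo bound \cite{ms}. This shows that some small distance occurs about as often as it would in a random family. Estimates of this type are well known for codes (see e.g.\ \cite{abl}).

\begin{proposition}\label{start}
Fix rational numbers $p,\theta$ with $0<\theta\leq0.08<p\leq1/3$, and let
$$g=\min\left\{h(p)-0.4972,\ h(\theta),\ \tfrac12h(p-\theta+\theta^2)\right\}.$$
There is a positive integer $M$ such that, for every positive multiple $k$ of $M$, the number $n=k/p$ is an integer and
$$c_k(n)\lesssim2^{-gn}\binom nk.$$
\end{proposition}
\begin{proof}
Put $\delta=\theta(1-\theta)$ and $v=(p-\theta)/(1-2\theta)$, so that $p=(1-\theta)v+\theta(1-v)$. Choose $M$ so that $n$, $vn$, $\theta vn$, $\theta n$ and $\delta n$ are integers. The first term in the definition of $g$ accounts for the sets removed in Lemma \ref{separate}, so it is enough to bound the size $N$ of a separated $k$-uniform family $\F$.

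For a set $V$ of size $vn$, the \textit{cell} of $V$ consists of the $k$-sets $B$ with $|V\setminus B|=\theta vn$. These sets satisfy $|B\setminus V|=\theta(1-v)n$, and so $|B\sd V|=\theta n$. Choose $V$ uniformly at random. By symmetry, each $k$-set lies in the cell of $V$ with probability
$$\pi=\binom{vn}{\theta vn}\binom{(1-v)n}{\theta(1-v)n}\bigg/\binom nk.$$
If $\pi N<2n$, then $N\lesssim2^{-h(\theta)n}\binom nk$ and we are done. So assume that $\pi N\geq2n$.

Suppose that the cell of $V$ contains $\ell\geq1$ members of $\F$, and choose $B,C$ uniformly and independently among them. The numbers $y_j=\mathbb P(j\in B\sd V)$ have average $\theta$, so
$$\mathbb E|B\setminus C|=\tfrac12\mathbb E|B\sd C|=\sum_{j=1}^ny_j(1-y_j)\leq\delta n.$$
By Markov's inequality, $|B\setminus C|\leq\delta n$ with probability at least $1/(\delta n+1)\geq1/n$. So the cell contains at least $\ell^2/n-\ell$ ordered pairs of members of $\F$ with $1\leq|B\setminus C|\leq\delta n$.

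Let $N_i$ be the number of pairs $(B,C)\in\F\times\F$ with $|B\setminus C|=i$. Let $\pi_i$ be the probability that two given $k$-sets with $|B\setminus C|=i$ both lie in the cell of $V$; it depends only on $i$. Since $\mathbb E\ell=\pi N$, averaging over $V$ gives
$$\sum_{i=1}^{\delta n}N_i\pi_i\geq\frac{(\pi N)^2}n-\pi N\geq\frac{\pi^2N^2}{2n}.$$
Two independent uniformly random $k$-subsets of $[n]$ satisfy $|B\setminus C|=i$ with probability $P_i=\binom ki\binom{n-k}i/\binom nk$. Thus $\sum_iP_i\pi_i=\pi^2$. In particular $\pi_i\leq\pi^2/P_i$, and hence
\begin{equation}\label{frequent}
N^2\leq2n\sum_{i=1}^{\delta n}\frac{N_i}{P_i}.
\end{equation}

Fix $1\leq i\leq\delta n$, and put $x=i/n$ and $q=x/(1-p+x)$. As $\delta\leq0.0736$, we have $1+q<1.1<2^{1/6}$. So Lemma \ref{packing} with $X=[n]$ gives
$$N_i\leq32n\,q^{-2i}(1-2q)^{-(n-k-i)}.$$
Let $\eta$ be the entropy of the distribution $(p-x,\,x,\,x,\,1-p-x)$. Grouping its entries in two ways, we get
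\begin{align*}
\eta&=h(p-x)-2x\log q-(1-p-x)\log(1-2q),\\
\eta&=h(p)+p\,h\!\left(\frac xp\right)+(1-p)\,h\!\left(\frac x{1-p}\right).
\end{align*}
The first identity shows that $N_i\lesssim2^{(\eta-h(p-x))n}$, and the second that $1/P_i\lesssim2^{(2h(p)-\eta)n}$. Also $h(p-x)\geq h(p-\delta)$, because $p<1/2$. So (\ref{frequent}) gives $N^2\lesssim2^{(2h(p)-h(p-\delta))n}$, as required.
\end{proof}

We now put the ranges together. Let $\lambda_0=16/5$ and $\lambda_1=100/31$. We apply Proposition \ref{start} twice, with the following parameters (the values of $g$ are checked in the Appendix).
\begin{enumerate}
\item For $p=1/\lambda_0$ and $\theta=0.0787$ we have $g>0.3975$, so $gn>1.272k$.
\item For $p=1/\lambda_1$ and $\theta=0.0782$ we have $g>0.3957$, so $gn>1.276k$.
\end{enumerate}
Let $M$ be suitable for both applications, let $k$ be a positive multiple of $M$, and let $n\geq k$.

If $n\leq\lambda_0k$, then $c_k(n)\lesssim2^{0.49893n}$ by Proposition \ref{entropy}.

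If $\lambda_0k\leq n\leq\lambda_1k$, then $0.31\leq k/n\leq0.3125$. The function $h(t)-1.272t$ is decreasing for $t\geq0.31$, because $h'(0.31)=\log(69/31)<1.16$. So Lemma \ref{growth}, started at $\lambda_0k$, gives
$$c_k(n)\lesssim2^{-1.272k}\binom nk\leq2^{(h(0.31)-1.272\cdot0.31)n}\leq2^{0.49886n}.$$

If $n\geq\lambda_1k$, then Lemma \ref{growth}, started at $\lambda_1k$, gives
$$c_k(n)\lesssim2^{-1.276k}\binom nk\leq\left(1+2^{-1.276}\right)^n\leq2^{0.49877n}.$$

Adding a new element to every member of a family preserves (\ref{def}), so $c_k(n)\leq c_{k+1}(n+1)$. Using this at most $M$ times, we see that $c_k(n)\lesssim2^{0.49893n}$ for all $0\leq k\leq n$, with constants independent of $k$. Summing over $k$ proves the theorem.

\begin{theorem}\label{main}
For all sufficiently large $n$, every weakly union-free family of subsets of $[n]$, and hence every union-free family, has at most $2^{0.499n}$ members.\qed
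\end{theorem}

\section{Remarks}\label{remarks}

\paragraph{2-cancellative families}
Proposition \ref{start} has two parts: averaging over restrictions produces many correlated pairs, and a packing inequality limits their number. The same two steps work for $2$-cancellative families, where we restrict to the members containing a given set. The graph in the proof below, and the fact that it is sparse, come from F\"uredi's argument \cite{furedi}. The new point is that suitable translates of its vertices are all different.

\begin{theorem}\label{twocanc}
Every $2$-cancellative family $\F$ of subsets of $[n]$ satisfies $|\F|\lesssim(3/2)^{n/2}$.
\end{theorem}
\begin{proof}
Pass to the most common size and add at most six new elements to every set. We may then assume that $\F$ is $6m$-uniform with $m\geq1$, and also that $N=|\F|\geq4$. The hypothesis says that
\begin{equation}\label{cover}
C\sd D\not\subseteq A\cup B\qquad\textnormal{whenever $A,B,C,D\in\F$, $C\neq D$ and $A,B\notin\{C,D\}$.}
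\end{equation}
(If $A=B$, replace $B$ by any fourth member.)

Define a graph on the $3m$-subsets of $[n]$ by joining two sets if their union is in $\F$. Adjacent sets are disjoint. Suppose that $S_0S_1S_2S_3S_4$ is a walk with four distinct edges, and let $F_i=S_{i-1}\cup S_i$. Then $F_i\neq F_{i+1}$. Also $F_1\neq F_3$, since otherwise $S_2=F_1\setminus S_1=S_0$, and similarly $F_2\neq F_4$. But $F_2\sd F_3\subseteq S_1\cup S_3\subseteq F_1\cup F_4$, contradicting (\ref{cover}). So every component is a tree or a triangle, and we can assign to each edge one of its endpoints, using no vertex twice. This gives a collection $\mathcal P$ of $\frac N2\binom{6m}{3m}$ pairs $(A,S)$, with $S\subseteq A\in\F$ and $|S|=3m$, in which $S$ determines $A$.

Let $\mathcal T$ be the set of triples $(C,A,S)$ with $(A,S)\in\mathcal P$ and $C\in\F\setminus\{A\}$. Colour the members of $\F$ red or blue uniformly and independently, and keep the triples with $C$ red and $A$ blue. Suppose two kept triples satisfy $C\sd S=C'\sd S'$. Then $C\sd C'\subseteq A\cup A'$, so $C=C'$ by (\ref{cover}), and then $S=S'$ and $A=A'$. Each triple is kept with probability $1/4$, so
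$$\sum_{(C,A,S)\in\mathcal T}3^{-|C\sd S|}\leq4\sum_{Y\subseteq[n]}3^{-|Y|}=4(4/3)^n.$$
We have $|C\sd S|=9m-2|C\cap S|$, and $9^t\geq\binom t{2m}8^{2m}$ for all integers $t\geq0$. Hence
\begin{equation}\label{quad}
3^{-9m}8^{2m}R\leq4(4/3)^n,
\end{equation}
where $R$ is the number of ways to choose a triple in $\mathcal T$ and a $2m$-set $K\subseteq C\cap S$.

For a $2m$-set $K$, let $s(K)$ be the number of $(A,S)\in\mathcal P$ with $K\subseteq S$. At least $s(K)/\binom{4m}m$ members of $\F$ contain $K$. So, by the Cauchy--Schwarz inequality,
$$R\geq\sum_Ks(K)\left(\frac{s(K)}{\binom{4m}m}-1\right)\geq\sigma(\tau-1),$$
where
$$\sigma=\sum_Ks(K)=\frac N2\binom{6m}{3m}\binom{3m}{2m},\qquad\tau=\frac{\sigma}{\binom n{2m}\binom{4m}m}=\frac N2\binom{6m}{2m}\bigg/\binom n{2m}.$$
If $\tau<2$, then $N\lesssim\binom n{2m}(4/27)^{2m}\leq(31/27)^n\leq(3/2)^{n/2}$. Otherwise $\sigma\tau\leq2R$, so
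$$N^2\,2^{6m}(27/4)^{3m}\lesssim R\binom n{2m}.$$
Together with (\ref{quad}), this gives $N^2\lesssim(4/3)^n\binom n{2m}8^{-2m}\leq(4/3)^n(9/8)^n=(3/2)^n$.
\end{proof}

\paragraph{Group testing}
In non-adaptive group testing, each of $N$ items is placed in some of $n$ pools, and we learn which pools contain a defective item. Identify each item with the set of its pools. A design that identifies every pair of defectives without error is a union-free family. A design that identifies every triple is $2$-cancellative. So Theorems \ref{main} and \ref{twocanc} have the following consequence.

\begin{corollary}
For large $N$, a non-adaptive zero-error design needs at least $2.004\log N$ pools to identify two defectives among $N$ items, and at least $3.419\log N$ pools to identify three.\qed
\end{corollary}

\section*{Appendix}

We first prove the three inequalities in (\ref{lines}), and then list the numerical values used at the end of Section 2.

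\subsection*{Bounding the entropy of a union}

\begin{lemma}\label{tangent}
Let $T$ be the tangent line to $\varphi$ at a point of $[1/2,1)$. If $T(0)\geq0$, then $\varphi\leq T$ on $[0,1]$.
\end{lemma}
\begin{proof}
We have
$$\varphi'(z)=2z\log\frac{1-z^2}{z^2},\qquad\frac{\ln2}{2}\,\varphi''(z)=\ln\frac{1-z^2}{z^2}-\frac2{1-z^2}.$$
The last expression is decreasing, positive at $z=0.3$ and negative at $z=1/2$. So for some $z_*\in(0.3,1/2)$ the function $\varphi$ is convex on $[0,z_*]$ and concave on $[z_*,1]$. Concavity gives $\varphi\leq T$ on $[z_*,1]$. On $[0,z_*]$, the function $\varphi-T$ is convex and is non-positive at both ends.
\end{proof}

The lemma applies at the following three points.
$$\begin{array}{c|c|c|c}
z&\varphi(z)&\varphi'(z)&T(0)\\\hline
11/16&0.997841\ldots&0.2171\ldots&0.8485\ldots\\
11/20&0.884325\ldots&1.3257\ldots&0.1551\ldots\\
1/2&0.811278\ldots&1.5849\ldots&0.0187\ldots
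\end{array}$$
The first two rows give the first two inequalities in (\ref{lines}). The third row gives $\varphi(z)\leq0.0188+1.585z$, which is at most $1.66z$ for $z\geq0.3$. Since $\varphi$ is convex on $[0,0.3]$ and $\varphi(0)=0$, the bound $\varphi(z)\leq1.66z$ holds there too.

\subsection*{Numerical values}

The two applications of Proposition \ref{start} use the following values.
$$\begin{array}{c|c|c|c|c}
p&\theta&h(p)&h(\theta)&h(p-\theta+\theta^2)\\\hline
0.3125&0.0787&0.89603\ldots&0.39758\ldots&>h(0.23999)=0.79502\ldots\\
0.31&0.0782&0.89317\ldots&0.39580\ldots&>h(0.2379)=0.79153\ldots
\end{array}$$
So $g>0.3975$ in the first row and $g>0.3957$ in the second. Finally,
$$h(0.31)-1.272\cdot0.31=0.49885\ldots,\qquad1+2^{-1.276}=1.41293\ldots<1.413,\qquad\log1.413=0.49876\ldots$$

\end{document}
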